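\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Hurwitz numbers as functions of the genus]{Monotonicity and log-concavity of Hurwitz numbers in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

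\begin{document}

\begin{abstract}
We prove that the connected double Hurwitz numbers of degree $d$ satisfy the sharp inequality $H_{g+1}\geq\binom d2^2H_g$ in every genus as soon as one of the two profiles has a part equal to $1$. This covers all single Hurwitz numbers, and for $d\geq5$ the condition is necessary. Under this condition the classical large genus asymptotic formula is therefore an upper bound, and it is approached monotonically.

We also study the stronger property of log-concavity in the genus for single Hurwitz numbers. We prove its Poissonized form for every profile, and the property itself for all profiles with at most two parts. For a general profile it remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The dependence of Hurwitz numbers on the genus was first studied by Hurwitz~\cite{Hur}. He found that the number of connected coverings of the sphere of a fixed degree $d$ with $r$ simple branch points is a finite linear combination of $r$-th powers of integers, the largest of which is $\binom d2$. Dubrovin--Yang--Zagier~\cite{DYZ} returned to this structure and to the large genus asymptotics that it implies. Versions with prescribed ramification profiles were studied by Do--He--Robertson~\cite{DHR}, Li~\cite{Li} and Accadia--Lewa\'nski--Ruzza~\cite{ALR}, and Louf--Teyssier~\cite{LT} treat very high genus by means of mixing times.

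In the notation recalled below, the asymptotic formula for the connected double Hurwitz numbers is
\begin{equation}\label{eq:asym}
H_g(\mu,\nu)\sim\frac{2}{z_\mu z_\nu}\binom d2^{2g-2+\ell(\mu)+\ell(\nu)},\qquad g\to\infty.
\end{equation}
It comes from keeping the largest terms of an alternating sum. This is effective only when the genus is large compared with the degree, since otherwise the terms cancel almost completely. It is thus natural to ask for the shape of the sequence $H_0,H_1,H_2,\dots$ as a whole. Is the limit in~\eqref{eq:asym} approached monotonically? Is the sequence log-concave? A positive answer to the second question implies a positive answer to the first. For single Hurwitz numbers with a one-part profile, both follow from the product formula of Shapiro--Shapiro--Vainshtein~\cite{SSV}, see also~\cite{GJV}. We know of no published answer beyond the cases given by product formulas.

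In this paper we answer the first question for all profiles of degree $d\geq5$. The ratio of the two sides of~\eqref{eq:asym} is nondecreasing in $g$ if and only if $\mu$ or $\nu$ has a part equal to $1$. The same condition is then necessary for log-concavity. Our answer to the second question is partial. For single Hurwitz numbers with an arbitrary profile we prove that the Poisson transform of the normalized sequence is log-concave, and in fact that its root of order $2d-2$ is concave. We prove log-concavity of the sequence itself, in every genus, for all profiles with two parts and for the profiles $(a,a,1)$. We have not been able to prove it for an arbitrary profile.

The proofs write the generating series in the genus as an integral with a positive integrand. The first step is a factorization of operators in the semi-infinite wedge formalism of Okounkov--Pandharipande~\cite{Oko,OP}. It is an elementary version of the Harder--Narasimhan recursion of Reineke~\cite{Rei}, and the same factorization underlies the relation between bipartite quivers and the tropical vertex~\cite{RW,Bou}. We combine it with the theory of Stanley--Reisner rings~\cite{Sta}, with Postnikov's formula for the volumes of generalized permutohedra~\cite{Pos}, and with a moment inequality of Borell~\cite{Bor}.

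Log-concavity has recently been studied for several neighbouring invariants. Liu--Xu~\cite{LX} and Hashemi~\cite{Has} prove inequalities between tautological intersection numbers. These compare integrals over one moduli space, so the genus is fixed. Su--Xie--Yu~\cite{SXY} consider log-concavity in the genus for BPS invariants of planar curve singularities. The idea of treating a Poissonized form of a log-concavity problem appears, for longest increasing subsequences, in the work of Baslingker--Krishnapur~\cite{BK}.

\subsection{Organization of the paper}
In Section~\ref{sec:main} we fix the notation, state the three main theorems, and derive them from three integral representations.

In Section~\ref{sec:graphs} we express the generating series of Hurwitz numbers as a sum over bipartite graphs subject to a condition of Hall type.

In Section~\ref{sec:bodies} we prove the integral representations.

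\section{Hurwitz numbers and inequalities in the genus}\label{sec:main}

This section begins with the definition of Hurwitz numbers and their expression as vacuum expectation values. The main theorems are stated in Section~\ref{sec:thms}. They are proved in Section~\ref{sec:proofs}, assuming the formulas obtained in the rest of the paper.

\subsection{Hurwitz numbers}
Let $\mu=(\mu_1,\dots,\mu_n)$ and $\nu=(\nu_1,\dots,\nu_\ell)$ be partitions of $d\geq2$. We denote by $z_\mu$ the order of the centralizer of a permutation of cycle type $\mu$.

\begin{notation}
Throughout the paper
\begin{equation}
C\coloneqq\binom d2,\qquad N\coloneqq n+\ell-2,\qquad r\coloneqq 2g+N,\qquad q\coloneqq e^{\hbar},\qquad t\coloneqq e^{-\hbar}.
\end{equation}
For a vector $x$ and a set $I$ of indices we write $x(I)\coloneqq\sum_{i\in I}x_i$. The sum of all coordinates of $x$ is denoted by $|x|$.
\end{notation}

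\begin{definition}
The \emph{double Hurwitz number} $H_g(\mu,\nu)$ is $1/d!$ times the number of tuples $(\sigma,\tau_1,\dots,\tau_r)$ of elements of $S_d$ that generate a transitive subgroup, where $\sigma$ has cycle type $\mu$, the $\tau_i$ are transpositions, and $\tau_r\cdots\tau_1\sigma$ has cycle type $\nu$. The \emph{single Hurwitz numbers} are $H_g(\mu)\coloneqq H_g(\mu,(1^d))$.
\end{definition}

These numbers are symmetric in $\mu$ and $\nu$. Put
\begin{equation}\label{eq:defs}
\cH_{\mu,\nu}(\hbar)\coloneqq z_\mu z_\nu\sum_{g\geq0}H_g(\mu,\nu)\frac{\hbar^r}{r!},\qquad
p_g\coloneqq\frac{z_\mu z_\nu H_g(\mu,\nu)}{2\,C^r},\qquad
K(\hbar)\coloneqq e^{-C\hbar}\,\cH_{\mu,\nu}(\hbar).
\end{equation}
Thus $p_g$ is the ratio of the two sides of~\eqref{eq:asym}, and
\begin{equation}
K(\hbar)=2\sum_{g\geq0}p_g\,e^{-C\hbar}\frac{(C\hbar)^r}{r!}
\end{equation}
is its Poisson transform. For $\nu=(1^d)$ we write $\cH_\mu$ instead of $\cH_{\mu,\nu}$.

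\subsection{Semi-infinite wedge formalism}
We use the conventions of~\cite[Section~2]{OP}. Let $\zeta(z)\coloneqq e^{z/2}-e^{-z/2}$. The operators
\begin{equation}
\cE_k(z)\coloneqq\sum_{j\in\Z+\frac12}e^{z(j-k/2)}E_{j-k,j}+\frac{\delta_{k,0}}{\zeta(z)},\qquad
\alpha_k\coloneqq\cE_k(0)\quad(k\neq0),\qquad
\cF_2\coloneqq\sum_{j\in\Z+\frac12}\frac{j^2}2E_{j,j}
\end{equation}
act on the charge zero Fock space, and $\cE_k(z)$ lowers the energy by $k$. We need the following relations, in which $k>0$:
\begin{gather}
[\cE_i(z),\cE_j(w)]=\zeta(iw-jz)\,\cE_{i+j}(z+w),\qquad
e^{\hbar\cF_2}\alpha_{-k}e^{-\hbar\cF_2}=\cE_{-k}(k\hbar),\label{eq:comm}\\
\cE_k(z)|0\rangle=0,\qquad\langle0|\cE_{-k}(z)=0,\qquad
\cE_0(z)|0\rangle=\zeta(z)^{-1}|0\rangle,\qquad\cF_2|0\rangle=0.\label{eq:vac}
\end{gather}

Let $\epsilon_1,\dots,\epsilon_n,\eta_1,\dots,\eta_\ell$ be commuting variables whose squares are zero. Okounkov's formula~\cite{Oko}, together with the second relation in~\eqref{eq:comm}, gives
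\begin{equation}\label{eq:Oko}
\cH_{\mu,\nu}(\hbar)=[\epsilon_1\cdots\epsilon_n\eta_1\cdots\eta_\ell]\,
\log\Big\langle\exp\Big(\sum_{j=1}^\ell\eta_j\alpha_{\nu_j}\Big)\exp\Big(\sum_{i=1}^n\epsilon_i\,\cE_{-\mu_i}(\mu_i\hbar)\Big)\Big\rangle .
\end{equation}
Without the logarithm, the same coefficient equals
\begin{equation}\label{eq:Frob}
\sum_{\lambda\vdash d}\chi_\lambda(\mu)\chi_\lambda(\nu)\,e^{\hbar\kappa_\lambda},
\end{equation}
where $\chi_\lambda$ is the irreducible character and $\kappa_\lambda$ is the sum of the contents of the boxes of $\lambda$. The logarithm adds a linear combination of products of such sums, one factor for each block of a splitting of $(\mu,\nu)$ into at least two pairs of partitions of equal size. In particular, $\cH_{\mu,\nu}$ is a Laurent polynomial in $q$.

\subsection{Main theorems}\label{sec:thms}

\begin{theorem}\label{thm:mono}
\textup{(i)} Suppose that $\mu$ or $\nu$ has a part equal to $1$. Then for every $g\geq0$
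\begin{equation}\label{eq:ratio}
\binom d2^2\leq\frac{H_{g+1}(\mu,\nu)}{H_g(\mu,\nu)}\leq\binom d2^2\,\frac{(r+1)(r+2)}{(2g+1)(2g+2)},
\qquad
H_g(\mu,\nu)\leq\frac2{z_\mu z_\nu}\binom d2^{r}.
\end{equation}
The first and the last of these inequalities are strict if $N\geq3$.

\textup{(ii)} Suppose that $d\geq5$ and that neither partition has a part equal to $1$. Then for all sufficiently large $g$ the numbers $H_g=H_g(\mu,\nu)$ satisfy $H_{g+1}<\binom d2^2H_g$ and $H_g^2<H_{g-1}H_{g+1}$.
\end{theorem}

\begin{theorem}\label{thm:poisson}
Let $\nu=(1^d)$ and let $\mu$ be arbitrary. Then $K(\hbar)^{1/(2d-2)}$ is concave on $(0,\infty)$. In particular, $K$ and $\cH_\mu$ are log-concave there.
\end{theorem}

\begin{theorem}\label{thm:lc}
Suppose that $\mu$ has at most two parts, or that $\mu=(a,a,1)$. Then
\begin{equation}\label{eq:lc}
H_g(\mu)^2\geq H_{g-1}(\mu)\,H_{g+1}(\mu)\qquad\text{for all }g\geq1.
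\end{equation}
The inequality is strict if $d+\ell(\mu)\geq5$.
\end{theorem}

\begin{remark}
By~\eqref{eq:asym}, all three inequalities in~\eqref{eq:ratio} are asymptotically sharp. The exponent in Theorem~\ref{thm:poisson} cannot be increased for $\mu=(1^d)$, since in this case $K$ vanishes to order exactly $2d-2$ at the origin.
\end{remark}

\begin{remark}
Consider the random walk on $S_d$ that starts at the identity and applies each transposition at rate $1$. For $\nu=(1^d)$, the number $K(\hbar)/d!$ is the probability that at time $\hbar$ the walk is at a given permutation of type $\mu$ and the transpositions used so far generate $S_d$. Theorem~\ref{thm:poisson} says that this probability is log-concave in time. We do not know how to deduce~\eqref{eq:lc} from it.
\end{remark}

\subsection{Integral representations}
We call a set $\Omega\subset\R_{\geq0}^N$ \emph{down-closed} if $x\in\Omega$ and $0\leq x'_i\leq x_i$ for all $i$ imply $x'\in\Omega$. The following three propositions are proved in Section~\ref{sec:bodies}.

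\begin{proposition}\label{prop:down}
If $\nu$ has a part equal to $1$, then there is a down-closed set $\Omega\subset\R^N_{\geq0}$, which is a nonempty finite union of lattice translates of $[0,1)^N$, such that
\begin{equation}\label{eq:down}
\cH_{\mu,\nu}(\hbar)=\hbar^N\int_\Omega e^{\hbar(C-|x|)}\,dx .
\end{equation}
\end{proposition}

Split $\{1,\dots,d\}$ into blocks of sizes $\mu_1,\dots,\mu_n$. For $A\subset\{1,\dots,d\}$ let $\bar A$ be the union of the blocks that meet $A$. We measure volumes in a hyperplane $|x|=\mathrm{const}$ of $\R^d$ by projecting to the first $d-1$ coordinates.

\begin{proposition}\label{prop:perm}
If $\nu=(1^d)$ and $\hbar>0$, then $K(\hbar)=(d-1)!\,\Vol Q_\hbar$, where
\begin{equation}\label{eq:Q}
Q_\hbar\coloneqq\big\{x\in\R^d\ :\ |x|=1-t^d,\quad x(A)\leq1-t^{\#\bar A}\ \text{ for all }A\big\}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:alcove}
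Let $\mu=(a,b)$, so that $d=a+b$. Consider the convex polytope
\begin{equation}\label{eq:P}
P_{a,b}\coloneqq\big\{y\in\R^d\ :\ y_1\leq y_2\leq\dots\leq y_d\leq y_1+d,\quad y_b\geq b,\quad y_d\leq d\big\}.
\end{equation}
Then
\begin{equation}\label{eq:alcove}
\cH_{(a,b)}(\hbar)=d!\,\hbar^d\int_{P_{a,b}}\exp\Big(\hbar\sum_{j=1}^d(y_j-j)\Big)\,dy .
\end{equation}
\end{proposition}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\subsubsection{Hurwitz numbers as moments}
Suppose that $\nu$ has a part equal to $1$, so that $N\geq1$. Let $\rho$ be the image of the Lebesgue measure on $\Omega$ under $x\mapsto C-|x|$. Its Laplace transform $\hbar^{-N}\cH_{\mu,\nu}(\hbar)$ is an even function by~\eqref{eq:defs}. Hence $\rho$ is an even measure. It has no atoms, and it is supported in $(-\infty,C]$, hence in $[-C,C]$. Put $F(x)\coloneqq\rho([x,\infty))$. Comparing coefficients in~\eqref{eq:down}, we obtain
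\begin{equation}\label{eq:moments}
z_\mu z_\nu H_g(\mu,\nu)=\frac{r!}{(2g)!}\int x^{2g}\,d\rho=
\begin{cases}
2\,N!\,F(0),&g=0,\\[1mm]
\dfrac{2\,r!}{(2g-1)!}\displaystyle\int_0^\infty x^{2g-1}F(x)\,dx,&g\geq1.
\end{cases}
\end{equation}
In particular, all these numbers are positive.

\begin{lemma}\label{lem:rigid}
If $p_g=1$ for all $g\geq0$, then $N\leq2$.
\end{lemma}

\begin{proof}
The assumption means that $\cH_{\mu,\nu}$ is obtained from $e^{C\hbar}+(-1)^Ne^{-C\hbar}$ by removing the Taylor terms of degree less than $N$. For $N\geq3$ these terms form a nonconstant polynomial in $\hbar$. This is impossible, because $\cH_{\mu,\nu}$ is a Laurent polynomial in $e^\hbar$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:mono}}
(i) By symmetry we may assume that $\nu$ has a part equal to $1$. Let $V(s)\coloneqq\Vol\{x\in\Omega:|x|\leq s\}$, so that $F(x)=V(C-x)$. Since $\Omega$ is down-closed, $V(\theta s)\geq\theta^NV(s)$ for $0\leq\theta\leq1$. Also $V(s)=s^N/N!$ for $0\leq s\leq1$. Therefore
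\begin{equation}
\varphi(\xi)\coloneqq\frac{N!\,V\big(C(1-\xi)\big)}{C^N(1-\xi)^N},\qquad0\leq\xi<1,
\end{equation}
is a continuous nondecreasing function that equals $1$ near $\xi=1$. Substituting $x=C\xi$ in~\eqref{eq:moments} gives
\begin{equation}
p_0=\varphi(0),\qquad p_g=\frac{(2g+N)!}{(2g-1)!\,N!}\int_0^1\xi^{2g-1}(1-\xi)^N\varphi(\xi)\,d\xi\quad(g\geq1).
\end{equation}
Thus $p_g$ is the expectation of $\varphi(B_g)$, where $B_0=0$ and $B_g$ has the beta distribution with parameters $(2g,N+1)$.

For $g\geq1$ the ratio of the densities of $B_{g+1}$ and $B_g$ is proportional to $\xi^2$. Hence $\mathbb P(B_{g+1}>\xi)>\mathbb P(B_g>\xi)$ for $0<\xi<1$, and this is also clear for $g=0$. It follows that $p_{g+1}\geq p_g$, with equality only if $\varphi\equiv1$. By Lemma~\ref{lem:rigid} equality is impossible for $N\geq3$. Since $B_g\to1$ in probability, $p_g\to1$. This proves the first and the last inequality in~\eqref{eq:ratio}, together with their strictness. The remaining one follows from~\eqref{eq:moments} and $\int x^{2g+2}d\rho\leq C^2\int x^{2g}d\rho$.

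(ii) In~\eqref{eq:Frob} the partition $(d)$ contributes $e^{C\hbar}$. The partition $(d-1,1)$ contributes $e^{(C-d)\hbar}$, because its character equals $-1$ on permutations without fixed points. Their transposes contribute $(-1)^Ne^{-C\hbar}$ and $(-1)^Ne^{-(C-d)\hbar}$. Every other partition, as well as its transpose, is dominated by $(d-2,2)$, so it has $|\kappa_\lambda|\leq C-2d+2$.

In the products added by the logarithm all blocks have degree at least $2$. Their exponents are therefore at most $\binom{d-2}2+1=C-2d+4$ in absolute value. For $d\geq5$ we have $0<C-2d+4<C-d$. Hence
\begin{equation}
p_g=1+(1-d/C)^r\,(1+o(1)),
\end{equation}
so $p_g$ is eventually strictly decreasing and strictly log-convex.\qed

\subsubsection{Proof of Theorem~\ref{thm:poisson}}
The function $\lambda=\int_0^de^{-\hbar x}dx$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,d)$. For $0\leq s\leq d$ define $f_s$ by
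\begin{equation}
f_s(\lambda)\coloneqq\int_0^se^{-\hbar x}dx=\frac{1-t^s}\hbar,\qquad\text{so that}\qquad
f_s'(\lambda)=\frac{\int_0^sxe^{-\hbar x}dx}{\int_0^dxe^{-\hbar x}dx}.
\end{equation}
The integral $\int_0^sxe^{-\hbar(x-s)}dx$ is nondecreasing in $\hbar$, and $\int_s^dxe^{-\hbar(x-s)}dx$ is nonincreasing. So $f_s'$ is nondecreasing in $\hbar$, hence nonincreasing in $\lambda$, and $f_s$ is concave. Consequently the set
\begin{equation}
\big\{x\in\R^d\ :\ 0<|x|<d,\quad x(A)\leq f_{\#\bar A}(|x|)\ \text{ for all }A\big\}
\end{equation}
is convex. Its section by the hyperplane $|x|=\lambda$ is $\hbar^{-1}Q_\hbar$. By Proposition~\ref{prop:perm} and the Brunn--Minkowski inequality, $\hbar^{-1}K(\hbar)^{1/(d-1)}$ is a positive concave function of $\lambda\in(0,d)$.

Such a function is the pointwise minimum of affine functions $c_0+c_1\lambda$ that are positive on $(0,d)$. Hence $K^{1/(d-1)}$ is the pointwise minimum of functions
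\begin{equation}
u(\hbar)=c_0\hbar+c_1(1-e^{-d\hbar})
\end{equation}
that are positive for $\hbar>0$. It suffices to show that each $\sqrt u$ is concave. If $c_1\geq0$, then $u$ itself is concave. If $c_1<0$, then $u'''<0$, so
\begin{equation}
\big((u')^2-2uu''\big)'=-2uu'''\geq0 .
\end{equation}
Since $u(0)=0$, this gives $(u')^2-2uu''\geq u'(0)^2\geq0$, which is the concavity of $\sqrt u$.\qed

\subsubsection{Proof of Theorem~\ref{thm:lc}}
The next lemma is a case of Borell's inequality~\cite{Bor}. We include the standard proof because we need the case of equality.

\begin{lemma}\label{lem:Borell}
If $F^{1/N}$ is concave on $[0,C]$, then the sequence~\eqref{eq:moments} is log-concave, and strictly so if $N\geq3$.
\end{lemma}

\begin{proof}
Denote the right hand side of~\eqref{eq:moments} by $M_g(F)$. For $G(x)=c\max(1-x/L,0)^N$ the beta integral gives $M_g(G)=2c\,N!\,L^{2g}$ for all $g\geq0$. Fix $g\geq1$ and choose $c,L>0$ such that $M_{g-1}(G)=M_{g-1}(F)$ and $M_g(G)=M_g(F)$. We have to show that $M_{g+1}(F)\leq M_{g+1}(G)$.

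Suppose that $F\neq G$ on $[0,\infty)$. Then the set $\{x\geq0:F(x)>G(x)\}$ is nonempty, because $M_g(F)=M_g(G)$. It is an interval, because $F^{1/N}-G^{1/N}$ is concave on $[0,C]$ and $F$ vanishes beyond $C$. Let $u<v$ be its endpoints. If $g=1$, then $F(0)=G(0)$, and concavity forces $u=0$. In all cases
\begin{equation}
\int_0^\infty\big(F(x)-G(x)\big)\,x^{2g-3}(x^2-u^2)(x^2-v^2)\,dx<0 .
\end{equation}
After expanding the product, only the term with $x^{2g+1}$ contributes, by the choice of $c$ and $L$. Hence $M_{g+1}(F)<M_{g+1}(G)$.

If $F=G$, then the whole sequence $(p_g)$ is a geometric progression. It tends to $1$, so it is identically $1$, and $N\leq2$ by Lemma~\ref{lem:rigid}.
\end{proof}

By the Brunn--Minkowski inequality, the hypothesis of the lemma holds whenever $\rho$ is a multiple of the image, under an affine function, of the Lebesgue measure on a convex body in $\R^N$. Recall that $\rho$ is determined by its Laplace transform, and that $N=d+\ell(\mu)-2$ for single Hurwitz numbers.

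For $\mu=(d)$ we have $\cH_\mu=\zeta(d\hbar)^{d-1}$ by Corollary~\ref{cor:special} below, and the body is the cube $[-d/2,d/2]^{d-1}$. For $\mu=(a,b)$ the body is $P_{a,b}$, by Proposition~\ref{prop:alcove}. Finally, Corollary~\ref{cor:special} shows that the sequences $H_g(a,a,1)$ and $H_g(a+1,a+1)$ differ by a positive geometric factor, and $N=2a+2$ for both. This completes the proof of Theorem~\ref{thm:lc}.\qed

\section{Operator factorization and bipartite graphs}\label{sec:graphs}

In this section we assume that $\nu_\ell=1$, and we put $m\coloneqq\ell-1\geq1$. The part $\nu_\ell$ turns the logarithm in~\eqref{eq:Oko} into a ratio of two vacuum expectation values. We compute this ratio by separating the operators that raise the energy from those that do not.

\subsection{Critical graphs}
Take $n$ black vertices with weights $\mu_1,\dots,\mu_n$ and $m$ white vertices with weights $\nu_1,\dots,\nu_m$. For a set $U$ of vertices let $s(U)$ and $w(U)$ be the total weights of its black and of its white vertices, and let $\delta(U)\coloneqq s(U)-w(U)$. The set $\mathbb V$ of all vertices has $s(\mathbb V)=d$ and $w(\mathbb V)=d-1$.

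A \emph{graph on $U$} is a set $G$ of edges $e=(i,j)$, each joining a black vertex $i\in U$ to a white vertex $j\in U$. We put
\begin{equation}\label{eq:wt}
c_e\coloneqq\mu_i\nu_j,\qquad\operatorname{wt}(G)\coloneqq\prod_{e\in G}(q^{c_e}-1),\qquad\text{so that}\qquad\sum_{G\text{ on }U}\operatorname{wt}(G)=q^{s(U)w(U)}.
\end{equation}

\begin{definition}
A subset $U'\subset U$ is \emph{closed} if it contains all neighbours of its black vertices. The graph $G$ is \emph{critical} if $\delta(U')<\delta(U)$ for every closed $U'\neq U$. It is \emph{saturated} if $\delta(U')\leq0$ for every closed $U'$.
\end{definition}

\begin{lemma}\label{lem:HN}
Every graph on $U$ has a unique closed subset $U_1$ such that the graph induced on $U_1$ is critical and the graph induced on $U\setminus U_1$ is saturated.
\end{lemma}

\begin{proof}
Let $U_1$ be closed. A subset of $U_1$ is closed in the induced graph if and only if it is closed in $G$. A subset $U''\subset U\setminus U_1$ is closed in the induced graph if and only if $U_1\cup U''$ is closed in $G$.

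Unions and intersections of closed sets are closed, and $\delta$ is additive. Hence the closed sets that maximize $\delta$ are stable under intersection. The smallest of them has both required properties.

Conversely, suppose that $U_1$ has both properties, and let $U'$ be closed. Then
\begin{equation}
\delta(U')=\delta(U'\cap U_1)+\delta(U'\setminus U_1)\leq\delta(U_1),
\end{equation}
with equality only if $U'\supset U_1$. So $U_1$ is the smallest maximizer.
\end{proof}

For a set $I$ of black vertices let $\Gamma(I)$ be the set of their neighbours. Since $\delta(\mathbb V)=1$, a graph on $\mathbb V$ is critical if and only if
\begin{equation}\label{eq:Hall}
\text{no white vertex is isolated, and}\quad\nu(\Gamma(I))\geq\mu(I)\ \text{ for every }I\subsetneq\{1,\dots,n\}.
\end{equation}

\subsection{The sum over graphs}

\begin{proposition}\label{prop:graphs}
We have
\begin{equation}\label{eq:graphs}
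\cH_{\mu,\nu}(\hbar)=q^{-C}\sum_G\operatorname{wt}(G),\qquad
K(\hbar)=\sum_G\ \prod_{e\in G}(1-t^{c_e})\prod_{e\notin G}t^{c_e},
\end{equation}
where $G$ runs over the critical graphs on $\mathbb V$.
\end{proposition}

\begin{proof}
The two formulas are equivalent, because $\sum_ec_e=d(d-1)=2C$. Consider the associative algebra with basis $y_U$, $U\subset\mathbb V$, and product
\begin{equation}
y_Uy_{U'}\coloneqq\begin{cases}q^{w(U)s(U')}\,y_{U\cup U'}&\text{if }U\cap U'=\emptyset,\\0&\text{otherwise}.\end{cases}
\end{equation}
Its unit is $y_\emptyset$, and the other basis elements span a nilpotent ideal $\mathfrak n$. Let $g_-$ and $g_+$ be the sums of $\operatorname{wt}(G)\,y_U$ over all pairs $(U,G)$ with $G$ critical, respectively saturated. Both belong to $1+\mathfrak n$.

If $U_1$ is closed, the edges between $U_1$ and $U_2=U\setminus U_1$ form an arbitrary set of edges from the white vertices of $U_1$ to the black vertices of $U_2$. These sets have total weight $q^{w(U_1)s(U_2)}$. Hence~\eqref{eq:wt} and Lemma~\ref{lem:HN} give
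\begin{equation}\label{eq:factor}
\exp\Big(\sum_{j\text{ white}}y_{\{j\}}\Big)\exp\Big(\sum_{i\text{ black}}y_{\{i\}}\Big)=\sum_Uq^{s(U)w(U)}y_U=g_-\,g_+ .
\end{equation}

Let $\epsilon_U$ be the product of the variables $\epsilon_i$ and $\eta_j$ over the black and the white vertices of $U$. Define a linear map from $\mathfrak n$ to the operators on the Fock space by
\begin{equation}
\pi(y_U)\coloneqq\epsilon_U\,q^{-s(U)w(U)/2}\,\cE_{-\delta(U)}\big(s(U)\hbar\big).
\end{equation}
It is well defined, since a nonempty $U$ with $\delta(U)=0$ has $s(U)>0$. By~\eqref{eq:comm},
\begin{equation}
\big[\cE_{w-s}(s\hbar),\cE_{w'-s'}(s'\hbar)\big]=q^{-(ws'+w's)/2}\big(q^{ws'}-q^{w's}\big)\,\cE_{w+w'-s-s'}\big((s+s')\hbar\big),
\end{equation}
so $\pi$ is a homomorphism of Lie algebras. By the Baker--Campbell--Hausdorff formula, $\Pi(g)\coloneqq\exp\pi(\log g)$ is a homomorphism on the group $1+\mathfrak n$. Applying it to~\eqref{eq:factor}, we get
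\begin{equation}
e^Ae^B=\Pi(g_-)\,\Pi(g_+),\qquad A\coloneqq\sum_{j=1}^m\eta_j\alpha_{\nu_j},\qquad B\coloneqq\sum_{i=1}^n\epsilon_i\,\cE_{-\mu_i}(\mu_i\hbar).
\end{equation}

The element $\log g_+$ involves only $y_U$ with $\delta(U)\leq0$. By~\eqref{eq:vac}, the operator $\Pi(g_+)$ multiplies the vacuum by an invertible scalar. The elements $g_--1$ and $\log g_-$ involve only $y_U$ with $\delta(U)\geq1$, because the empty set is closed. Hence $\langle0|\Pi(g_-)=\langle0|$, and the terms with $\delta(U)=1$ in $g_-$ and in $\log g_-$ coincide.

The coefficient of $\eta_\ell$ in the logarithm in~\eqref{eq:Oko} is therefore
\begin{equation}
\frac{\langle\alpha_1e^Ae^B\rangle}{\langle e^Ae^B\rangle}=\big\langle\alpha_1\Pi(g_-)\big\rangle
=\sum_{U:\,\delta(U)=1}\epsilon_U\,q^{-s(U)w(U)/2}\big\langle\alpha_1\cE_{-1}(s(U)\hbar)\big\rangle\sum_{G\text{ critical on }U}\operatorname{wt}(G).
\end{equation}
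In the last step we kept the terms that raise the energy by exactly $1$. We have $\langle\alpha_1\cE_{-1}(z)\rangle=\zeta(z)\langle\cE_0(z)\rangle=1$, and the term with $U=\mathbb V$ gives~\eqref{eq:graphs}.
\end{proof}

\begin{corollary}\label{cor:special}
We have $\cH_{(d)}(\hbar)=\zeta(d\hbar)^{d-1}$ and $\cH_{(a,a,1)}\big((a+1)\hbar\big)=\cH_{(a+1,a+1)}(a\hbar)$.
\end{corollary}

\begin{proof}
The first formula is that of~\cite{SSV}. It holds because for $n=1$ the only critical graph is the full star.

For the second, apply Proposition~\ref{prop:graphs} to the pairs $\big((1^{2a+1}),(a,a,1)\big)$ and $\big((a+1,a+1),(1^{2a+2})\big)$. In both cases one colour class has $2$ vertices and the other has $2a+1$. In both cases~\eqref{eq:Hall} says that no vertex of the larger class is isolated, and that each vertex of the smaller class is the only neighbour of at most $a$ vertices. All $c_e$ are equal to $a$ in the first case and to $a+1$ in the second. The identity follows from~\eqref{eq:graphs} and $2C=\sum_ec_e$.
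\end{proof}

\section{Integral representations}\label{sec:bodies}

It remains to prove Propositions~\ref{prop:down}--\ref{prop:alcove}. The first two come from two geometric interpretations of condition~\eqref{eq:Hall}. For the third we reassemble a union of polytopes into a single convex one.

\subsection{Proof of Proposition~\ref{prop:down}}
Consider the transportation polytope
\begin{equation}
T\coloneqq\Big\{(x_{ij})\in\R_{\geq0}^{n\times m}\ :\ \sum_jx_{ij}=\frac{d-1}d\,\mu_i,\quad\sum_ix_{ij}=\nu_j\Big\}.
\end{equation}
It contains a point with positive coordinates, so its dimension is $nm-(n+m-1)=nm-N$. By the supply--demand theorem~\cite{Gale}, a graph $G$ contains the support of a point of $T$ if and only if $\nu(\Gamma(I))\geq\frac{d-1}d\mu(I)$ for all $I$. The left hand side is an integer, so this condition is equivalent to~\eqref{eq:Hall}. The complements of the critical graphs thus form the simplicial complex
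\begin{equation}
\Delta\coloneqq\{\text{sets of edges on which some point of }T\text{ vanishes}\}.
\end{equation}

The number $\frac{d-1}d\mu(I)$ is not an integer when $I$ is nonempty and proper. Hence the support of every point of $T$ is a connected graph on $\mathbb V$. The support of a vertex of $T$ has no cycles, so it is a spanning tree and has $N$ edges. Exactly $\dim T$ of the inequalities $x_e\geq0$ are therefore tight at each vertex. It follows that $T$ is simple and that $\Delta$ is the boundary complex of the dual simplicial polytope. If $T$ is a point, then $\Delta=\{\emptyset\}$.

Let $I_\Delta\subset\Q[X_e]$ be the ideal generated by the monomials $\prod_{e\in S}X_e$ with $S\notin\Delta$, where $e$ runs over all $nm$ edges. The Stanley--Reisner ring $R=\Q[X_e]/I_\Delta$ of the boundary of a simplicial polytope is Cohen--Macaulay~\cite[Chapter~II]{Sta}, and here it has dimension $nm-N$. With the grading $\deg X_e=c_e$, its Hilbert series is
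\begin{equation}
\sum_{S\in\Delta}\prod_{e\in S}\frac{t^{c_e}}{1-t^{c_e}}=\frac{K}{\prod_e(1-t^{c_e})}
\end{equation}
by~\eqref{eq:graphs}. Substitute $X_e=Y_e^{c_e}$ with $\deg Y_e=1$. The ring $R'=\Q[Y_e]/I_\Delta\Q[Y_e]$ is a finite free $R$-module. So it is Cohen--Macaulay of the same dimension, and its Hilbert series is $K/(1-t)^{nm}$.

Now divide $R'$ by a regular sequence of $nm-N$ linear forms. The result is a nonzero finite-dimensional graded quotient of a polynomial ring in $N$ variables of degree $1$, with Hilbert series $K/(1-t)^N$. Its standard monomials with respect to any monomial order form a basis, and their exponents form a finite set $O\subset\Z_{\geq0}^N$ that is closed under decreasing coordinates. The set $\Omega\coloneqq\bigcup_{k\in O}\big(k+[0,1)^N\big)$ is down-closed, and
\begin{equation}
\int_\Omega e^{-\hbar|x|}\,dx=\Big(\frac{1-t}\hbar\Big)^N\sum_{k\in O}t^{|k|}=\frac{K(\hbar)}{\hbar^N}.
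\end{equation}
This is~\eqref{eq:down}.\qed

\subsection{Proof of Proposition~\ref{prop:perm}}
Here $m=d-1$ and all white weights are $1$. A graph on $\mathbb V$ is a sequence $(S_1,\dots,S_{d-1})$ of subsets of $\{1,\dots,n\}$, where $S_j$ is the set of neighbours of the white vertex $j$. Its term in the second formula of~\eqref{eq:graphs} is $\prod_j\omega_{S_j}$, where
\begin{equation}
\omega_S\coloneqq\prod_{i\in S}(1-t^{\mu_i})\prod_{i\notin S}t^{\mu_i}.
\end{equation}
Passing to complements in~\eqref{eq:Hall}, we see that the graph is critical if and only if all $S_j$ are nonempty and $\#\{j:S_j\subset I\}\leq\mu(I)-1$ for every nonempty $I$. Let $\hat S\subset\{1,\dots,d\}$ be the union of the blocks indexed by $S$. Then the condition reads
\begin{equation}\label{eq:dragon}
\#\bigcup_{j\in J}\hat S_j\geq\#J+1\qquad\text{for every nonempty }J\subset\{1,\dots,d-1\}.
\end{equation}

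This is Postnikov's dragon marriage condition. Let $\Sigma_S\subset\R^d$ be the convex hull of the basis vectors indexed by $\hat S$. By~\cite[Section~9]{Pos}, the Minkowski sum $\sum_{S\neq\emptyset}\omega_S\Sigma_S$ has volume
\begin{equation}
\frac1{(d-1)!}\sum_{(S_1,\dots,S_{d-1})\text{ satisfying }\eqref{eq:dragon}}\omega_{S_1}\cdots\omega_{S_{d-1}}=\frac{K(\hbar)}{(d-1)!}.
\end{equation}
By~\cite[Section~6]{Pos}, this Minkowski sum is given by the conditions
\begin{equation}
|x|=\sum_{S\neq\emptyset}\omega_S=1-t^d,\qquad x(A)\leq\sum_{S:\,\hat S\cap A\neq\emptyset}\omega_S=1-t^{\#\bar A}.
\end{equation}
So it is equal to $Q_\hbar$.\qed

\subsection{Proof of Proposition~\ref{prop:alcove}}
By~\eqref{eq:comm} we have $[\alpha_1,\cE_j(z)]=\zeta(z)\cE_{j+1}(z)$. Moving the operators $\alpha_1$ to the right gives
\begin{equation}
\big\langle\alpha_1^d\,\cE_{-a}(a\hbar)\,\cE_{-b}(b\hbar)\big\rangle=\sum_{k=0}^d\binom dk\zeta(a\hbar)^k\zeta(b\hbar)^{d-k}\big\langle\cE_{k-a}(a\hbar)\,\cE_{a-k}(b\hbar)\big\rangle .
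\end{equation}
The terms with $k<a$ vanish by~\eqref{eq:vac}. The term with $k=a$ equals $\binom da\langle\alpha_1^a\cE_{-a}(a\hbar)\rangle\langle\alpha_1^b\cE_{-b}(b\hbar)\rangle$, which is exactly the part removed by the logarithm in~\eqref{eq:Oko}. One more use of~\eqref{eq:comm} gives
\begin{equation}\label{eq:twopart}
\cH_{(a,b)}(\hbar)=\sum_{k=a+1}^d\binom dk\zeta(a\hbar)^k\zeta(b\hbar)^{d-k}\,\frac{\zeta((k-a)d\hbar)}{\zeta(d\hbar)} .
\end{equation}

Let $D\coloneqq\{x\in\R^d:-a\leq x_1\leq\dots\leq x_d\leq b\}$, and let $D_k\subset D$ be the subset on which exactly $k$ coordinates are negative. We have $\zeta(a\hbar)=\hbar e^{a\hbar/2}\int_{-a}^0e^{\hbar x}dx$ and $\zeta(b\hbar)=\hbar e^{-b\hbar/2}\int_0^be^{\hbar x}dx$. Since $ka-(d-k)b=d(k-b)$, it follows that
\begin{equation}
\binom dk\zeta(a\hbar)^k\zeta(b\hbar)^{d-k}=d!\,\hbar^d\,e^{\hbar d(k-b)/2}\int_{D_k}e^{\hbar|x|}\,dx .
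\end{equation}
Also
\begin{equation}
\frac{\zeta((k-a)d\hbar)}{\zeta(d\hbar)}=\sum_{i=a+1}^ke^{\hbar d\,(i-(k+a+1)/2)} .
\end{equation}
In the product of these two expressions $k$ cancels from the exponent. For fixed $i$, the sets $D_k$ with $k\geq i$ fill $D\cap\{x_i<0\}$. Therefore~\eqref{eq:twopart} becomes
\begin{equation}\label{eq:pieces}
\cH_{(a,b)}(\hbar)=d!\,\hbar^d\sum_{i=a+1}^d\int_{D\cap\{x_i<0\}}\exp\Big(\hbar\Big(|x|+di-\frac{d(d+1)}2\Big)\Big)\,dx .
\end{equation}

In the $i$-th integral make the volume-preserving substitution
\begin{equation}\label{eq:shift}
y=(x_{i+1},\dots,x_d,\,x_1+d,\dots,x_i+d).
\end{equation}
Then $|y|=|x|+di$, so the integrand becomes that of~\eqref{eq:alcove}. We claim that, up to sets of measure zero, \eqref{eq:shift} identifies $D\cap\{x_i<0\}$ with the part of $P_{a,b}$ on which exactly $i$ coordinates exceed $b$.

Let $x$ be an interior point of $D\cap\{x_i<0\}$. Since $x_d<b<x_1+d$, the coordinates of $y$ increase, and exactly the last $i$ of them exceed $b$. As $i\geq a+1$, this gives $y_b>b$. Moreover $y_d=x_i+d<d$. Finally $y_d<y_1+d$: for $i<d$ this is the inequality $x_i<x_{i+1}$, and for $i=d$ it follows from $b<y_1$ and $y_d<d$.

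Conversely, let $y$ be an interior point of $P_{a,b}$ with no coordinate equal to $b$, and let $i$ be the number of its coordinates that exceed $b$. Then $a+1\leq i\leq d$, because $y_b>b$. Define $x$ by~\eqref{eq:shift}. Its first $i$ coordinates increase and lie in $(-a,0)$. The others increase and are less than $b$. If $i<d$, then $x_i=y_d-d<y_1=x_{i+1}$. Hence $x\in D$ and $x_i<0$.

This proves the claim. The images of the $b$ domains in~\eqref{eq:pieces} thus tile $P_{a,b}$, and~\eqref{eq:alcove} follows.\qed

\end{document}
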